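\documentclass[12pt,fleqn]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\a{\mathfrak{a}}
\def\g{\mathfrak{g}}
\def\R{{\bf R}}
\def\E{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\rv{\rho^\vee}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\begin{center}
{\large Sharp Estimates of Whittaker Functions and of the Toda Heat Kernel\\ for All Root Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every reduced crystallographic root system, we prove two-sided estimates of the heat kernel of the quantum Toda lattice and of the positive Whittaker functions. Each estimate is the exponential of a classical action times a product over the positive roots, and the constants depend only on the root system.\\~\\
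Pour tout syst\`eme de racines cristallographique r\'eduit, nous \'etablissons des encadrements du noyau de la chaleur du r\'eseau de Toda quantique et des fonctions de Whittaker positives, avec des constantes qui ne d\'ependent que du syst\`eme de racines.
\end{abstract}

\section{Introduction and notations}

The Whittaker functions of a split semisimple real group are eigenfunctions of the quantum Toda lattice. They occur in the theory of automorphic forms, in mirror symmetry \cite{Givental,Rietsch} and in the study of directed polymers \cite{BC,OC}. Their size has been investigated in \cite{BHM,BC,BT,BH} and recently in \cite{FT}, through upper bounds or through asymptotics in particular regimes. To our knowledge, the problem of finding their true order of magnitude, uniformly in the position and in the real spectral parameter, has remained open in rank greater than one. So has the corresponding problem for the Toda heat kernel.

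We solve both problems for all root systems. We estimate the heat kernel $p_t(X,Y)$ for all $t$, $X$, $Y$, and we deduce the estimate of the Whittaker function $\psi_\lambda(X)$ for all real $\lambda$ and all $X$.

Let us fix the terminology. Let $\a$ be a Euclidean space of dimension $d$, spanned by a reduced crystallographic root system $\Sigma$ with Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_d$ and $N$ positive roots. We write $\alpha(X)=\langle\alpha,X\rangle$, $\alpha^\vee=2\alpha/|\alpha|^2$ and $\pi(X)=\prod_{\alpha>0}\alpha(X)$. The open positive chamber is $\a^+$. The vector $\rv=\frac12\sum_{\alpha>0}\alpha^\vee$ satisfies $\alpha_i(\rv)=1$ for all $i$. The support $\supp\alpha$ of a positive root is the set of $i$ such that $\alpha_i$ occurs in $\alpha$.

The quantum Toda lattice is the operator $\frac12\Delta-V$, where
\begin{equation*}
V(X)=\sum_{i=1}^d\kappa_i\,e^{-\alpha_i(X)},\qquad \kappa_i=|\alpha_i|^2/2 .
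\end{equation*}
Other positive coefficients $\kappa_i$ are obtained by translating $X$. The heat kernel is given by the Feynman--Kac formula
\begin{equation}\label{FK}
p_t(X,Y)=\frac{e^{-|X-Y|^2/2t}}{(2\pi t)^{d/2}}\,U_t(X,Y),\qquad
U_t(X,Y)=\E\,e^{-\int_0^tV(b_s)\,ds},
\end{equation}
where $b$ is a Brownian bridge from $X$ to $Y$ of duration $t$.

Let $B$ be a standard Brownian motion in $\a$. For $\lambda\in\a^+$, the class-one Whittaker function is
\begin{equation}\label{defpsi}
\psi_\lambda(X)=\prod_{\alpha>0}\Gamma(\langle\lambda,\alpha^\vee\rangle)\;e^{\langle\lambda,X\rangle}\;
\E\,e^{-\int_0^\infty V(X+s\lambda+B_s)\,ds}.
\end{equation}
This representation is due to Baudoin and O'Connell \cite{BO}, and we use the normalization of \cite{Chhaibi}. The function $\lambda\mapsto\psi_\lambda(X)$ extends to an entire $W$-invariant function, which is the Laplace transform of a positive measure (see \cite{Jacquet,Chhaibi}). For real $\lambda$, it is therefore enough to consider $\lambda\in\overline{\a^+}$.

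\section{Estimates of the heat kernel and of Whittaker functions}

The letters $c$ and $C$ denote positive constants depending only on $\Sigma\subset\a$. We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The constants in $O(\cdot)$ are of the same kind.

The classical action is
\begin{equation*}
S_t(X,Y)=\min\Big\{\int_0^t\big(\tfrac12|\gamma'|^2+V(\gamma)\big)\,ds:\ \gamma(0)=X,\ \gamma(t)=Y\Big\}.
\end{equation*}
Since $V$ is convex, there is a unique minimizing path $\gamma$. It is the solution, with these end points, of
\begin{equation}\label{EL}
\gamma''=\nabla V(\gamma)=-\sum_{i=1}^d q_i\,\alpha_i,\qquad q_i(s)=\kappa_i\,e^{-\alpha_i(\gamma(s))}.
\end{equation}
Put $\tau=\min(t,1)$ and
\begin{align*}
\mu_i&=\int_0^{\tau/2}q_i\,ds, & \ell_i&=\log\Big(2+\frac1{\tau\mu_i}\Big),\\
\tilde\mu_i&=\int_{t-\tau/2}^{t}q_i\,ds, & \tilde\ell_i&=\log\Big(2+\frac1{\tau\tilde\mu_i}\Big).
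\end{align*}
Thus $\mu_i$ and $\tilde\mu_i$ are the impulses that the path receives from the $i$-th wall near its two ends. We define two points $\hat X,\hat Y\in\a^+$, each depending on $(t,X,Y)$, by
\begin{equation*}
\alpha_i(\hat X)^2=\min\big(1/\mu_i,\ \ell_i^2,\ t\,\ell_i\big),\qquad
\alpha_i(\hat Y)^2=\min\big(1/\tilde\mu_i,\ \tilde\ell_i^2,\ t\,\tilde\ell_i\big).
\end{equation*}

\begin{theorem}\label{heat}
For all $t>0$ and $X,Y\in\a$,
\begin{equation}\label{HEAT}
p_t(X,Y)\asymp t^{-d/2}\,e^{-S_t(X,Y)}\,\prod_{\alpha>0}\frac{\alpha(\hat X)\,\alpha(\hat Y)}{t+\alpha(\hat X)\,\alpha(\hat Y)} .
\end{equation}
\end{theorem}

For Whittaker functions we need the action on a half-line. Let $\mathcal H$ be the Hilbert space of paths $\zeta:[0,\infty)\to\a$ with $\zeta(0)=0$ and $\|\zeta\|^2=\int_0^\infty|\zeta'|^2\,ds<\infty$. For $\lambda\in\overline{\a^+}$, put
\begin{equation*}
E_\lambda(X)=\min_{\zeta\in\mathcal H}J_\lambda(\zeta),\qquad
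J_\lambda(\zeta)=\tfrac12\|\zeta\|^2+\int_0^\infty V(X+s\lambda+\zeta(s))\,ds .
\end{equation*}
The functional $J_\lambda$ is lower semicontinuous, strongly convex, and finite at $\zeta(s)=2\rv\log(1+s)$. It therefore has a unique minimizer $\zeta_\lambda$, and
\begin{equation}\label{strong}
J_\lambda(\zeta)\ge E_\lambda(X)+\tfrac12\|\zeta-\zeta_\lambda\|^2 .
\end{equation}
The path $\gamma(s)=X+s\lambda+\zeta_\lambda(s)$ solves \eqref{EL}. Let $m_i=\int_0^\infty q_i\,ds$. The convex function $Z\mapsto E_\lambda(X+Z)$ is at most $\frac12\|\zeta_\lambda\|^2+\sum m_ie^{-\alpha_i(Z)}$, with equality at $Z=0$. Hence the $m_i$ can be read off from $E_\lambda$:
\begin{equation*}
\nabla E_\lambda(X)=-\sum_{i=1}^d m_i\,\alpha_i .
\end{equation*}
We define $X^*\in\a^+$ by $\alpha_i(X^*)=\min\big(m_i^{-1/2},\ \log(2+1/m_i)\big)$.

\begin{theorem}\label{whit}
For all $\lambda\in\overline{\a^+}$ and $X\in\a$,
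\begin{equation}\label{WHIT}
\psi_\lambda(X)\asymp e^{\langle\lambda,X\rangle-E_\lambda(X)}\,
\prod_{\alpha>0}\frac{\Gamma(1+\langle\lambda,\alpha^\vee\rangle)\;\alpha(X^*)}{\sqrt{1+\alpha(\lambda)}+\alpha(\lambda)\,\alpha(X^*)} .
\end{equation}
\end{theorem}

As $\psi_\lambda(X)$ is the Laplace transform of a positive measure, we have $|\psi_\lambda|\le\psi_{{\rm Re}\,\lambda}$. This gives the best possible bound that is independent of the tempered parameter.

\begin{corollary}\label{temp}
With $X^*$ computed for $\lambda=0$,
\begin{equation*}
\sup_{\nu\in\a}|\psi_{i\nu}(X)|=\psi_0(X)\asymp\pi(X^*)\,e^{-E_0(X)},\qquad X\in\a .
\end{equation*}
\end{corollary}

\begin{remark}
The Whittaker process of \cite{OC,Chhaibi} has transition density
\begin{equation*}
e^{-t|\lambda|^2/2}\,p_t(X,Y)\,\psi_\lambda(Y)/\psi_\lambda(X).
\end{equation*}
The two theorems determine it up to constants in the four variables $t,\lambda,X,Y$.
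\end{remark}

\subsection{Preliminary results on the minimizing path}

Let $\gamma$ be the minimizing path on $[0,t]$ and put $\delta(s)=\min(s,t-s)$. Equation \eqref{EL} has a scaling symmetry: the path
\begin{equation}\label{scaling}
s\mapsto\gamma(ks)-2\rv\log k
\end{equation}
is a solution on $[0,t/k]$, with $q_i(s)$ replaced by $k^2q_i(ks)$.

\begin{proposition}\label{apriori}
\begin{itemize}
\item[(a)] We have $q_i(s)\lesssim\delta(s)^{-2}$, and hence $|\gamma''(s)|\lesssim\delta(s)^{-2}$.
\item[(b)] If each end point is moved by at most $r$, then $\gamma(s)$ moves by at most $r$, and $q_i(s)$ changes by a factor at most $e^{Cr}$.
\item[(c)] Let $t\ge1$, $v=\alpha_i(\gamma'(1/2))$ and $f(s)=q_i(1/2)^{1/2}+\int_s^{1/2}q_i$. Then
\begin{equation}\label{gron}
1/f(s)\le e^{s\,v^+}\,(1/\mu_i+Cs),\qquad 0\le s\le 1/2 .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
(a) We use the classical argument of Keller and Osserman. The function $F=V(\gamma)$ satisfies $F''\ge|\nabla V(\gamma)|^2\ge cF^2$, because the $\alpha_i$ are linearly independent. The function $F_0=(6/c)(s^{-2}+(t-s)^{-2})$ satisfies $F_0''\le cF_0^2$ and is infinite at both ends. So $F-F_0$ cannot have a positive maximum.

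(b) By convexity of $V$, the squared distance between two solutions of \eqref{EL} is a convex function of $s$.

(c) Put $h=\alpha_i(\gamma)$ and $g(s)=\int_s^{1/2}q_i$. Since $\langle\alpha_i,\alpha_j\rangle\le0$ for $j\ne i$, we have $h''\ge-2\kappa_iq_i$. Thus $h'\le v+2\kappa_ig$ on $[0,1/2]$, and $q_i'=-h'q_i\ge(v+2\kappa_ig)\,g'$. Integration from $s$ to $1/2$ gives
\begin{equation*}
q_i(s)\le q_i(1/2)+v\,g(s)+\kappa_i\,g(s)^2\le v^+f(s)+Cf(s)^2 .
\end{equation*}
Hence $(1/f)'=q_i/f^2\le v^+/f+C$. Since $f(0)\ge\mu_i$, this implies \eqref{gron}.
\end{proof}

\begin{proposition}\label{height}
The following statements hold, as do those obtained by reversing time.
\begin{itemize}
\item[(a)] If $\tau\mu_i\ge1$ and $\delta(s)\ge\tau/2$, then $1+\tau\,|\alpha_i(\gamma'(s))|\asymp1+\tau\tilde\ell_i/t$.
\item[(b)] If $t\ge3$, then $1+\alpha_i(\gamma(1))^+\asymp\ell_i+\tilde\ell_i/t$.
\end{itemize}
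\end{proposition}

\begin{proof}
By \eqref{scaling} we may assume that $t\ge1$, so that $\tau=1$. We put $h=\alpha_i(\gamma)$ and $v=h'(1/2)$, and we drop the index $i$. By Proposition \ref{apriori}(a), we have $h\ge-C$ and $h'=v+O(1)$ on $[1/8,t-1/8]$. Let $x=1+h(1/4)^+$ and $y=1+h(t-1/4)^+$. Then $h(1/4)=x+O(1)$, $h(t-1/4)=y+O(1)$ and
\begin{equation}\label{slope}
v=\frac{y-x}{t-1/2}+O(1).
\end{equation}
From $h(1/8)\ge-C$ we get $v^+\lesssim x$, and so $y\lesssim tx$. It also follows that $h\lesssim x$ on $[1/4,1/2]$, whence $\ell\lesssim x$. On the other hand, \eqref{slope} gives $h(1/2)\ge x/2-C$, while \eqref{gron} at $s=1/2$ gives $h(1/2)\lesssim\ell+v^+$. Therefore
\begin{equation*}
x\asymp\ell+v^+\qquad\hbox{and, symmetrically,}\qquad y\asymp\tilde\ell+(-v)^+ .
\end{equation*}
If $v>0$ then $y\asymp\tilde\ell$. So \eqref{slope} shows that $v^+\lesssim1+\tilde\ell/t$ in all cases, and likewise $(-v)^+\lesssim1+\ell/t$. Since also $x\gtrsim y/t\gtrsim\tilde\ell/t$, we obtain
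\begin{equation*}
x\asymp\ell+v^+\asymp\ell+\tilde\ell/t .
\end{equation*}
If $\mu\ge1$, then $\ell\asymp1$ and $(-v)^+\lesssim1$, and (a) follows. If $t\ge3$, then $h(1)=x+3v/4+O(1)$ with $-2x/5-C\le v\lesssim x$. Thus $1+h(1)^+\asymp x$, which is (b).
\end{proof}

\section{The heat kernel in two special cases}

\subsection{Bounded time}

The second variation of the action is positive definite, so $S$ is smooth. We recall the standard facts
\begin{align}
&\partial_tS_t+\tfrac12|\nabla_XS_t|^2=V(X),\qquad \gamma'(s)=-\nabla_XS_{t-s}(\gamma(s),Y),\label{HJ}\\
&\langle\Hess_XS_t\;\xi,\xi\rangle=\min_{\eta(0)=\xi,\ \eta(t)=0}\ \int_0^t\Big(|\eta'|^2+\sum_iq_i\,\alpha_i(\eta)^2\Big)ds.\label{second}
\end{align}
If we write $\eta=(1-s/t)\xi+\zeta$, then $\int|\eta'|^2=|\xi|^2/t+\int|\zeta'|^2$. Hence $\Hess_XS_t\ge1/t$. Moreover, by Proposition \ref{apriori}(b), the function $D_t=\Delta_XS_t-d/t$ satisfies
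\begin{equation}\label{Dlip}
0\le D_t(X+Z,Y)\le e^{C|Z|}\,D_t(X,Y).
\end{equation}
The matrix $H(s)=\Hess_XS_{t-s}(\gamma(s),Y)$ satisfies
\begin{equation}\label{Riccati}
H'=H^2-\sum_iq_i\;\alpha_i\otimes\alpha_i,\qquad \frac1{t-s}\le H(s)\le\frac C{\delta(s)} .
\end{equation}
The Riccati equation holds because the Jacobi fields vanishing at $t$ satisfy $\eta'=-H\eta$. The upper bound follows from Proposition \ref{apriori}(a), on taking in \eqref{second} a test path that decreases linearly to $0$ on $[s,s+\delta(s)/2]$. We put
\begin{equation*}
A_t(X,Y)=\exp\Big(-\frac12\int_0^t\Big(\tr H(s)-\frac d{t-s}\Big)ds\Big).
\end{equation*}
This is the Van Vleck factor of the semiclassical approximation. The next result says that this approximation is uniform in space, although $V$ grows exponentially.

\begin{proposition}\label{VV}
For $t\le3$ and all $X,Y\in\a$,
\begin{equation*}
p_t(X,Y)=(2\pi t)^{-d/2}\,e^{-S_t(X,Y)}\,A_t(X,Y)\,e^{O(\sqrt t)} .
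\end{equation*}
\end{proposition}

\begin{proof}
Let $R_t=(2\pi t)^{d/2}e^{S_t}p_t$, and let $\beta$ be a Brownian bridge from $0$ to $0$ of duration $t$. The Cameron--Martin formula and \eqref{EL} give
\begin{equation*}
R_t(X,Y)=\E\exp\Big(-\int_0^t\big(V(\gamma+\beta)-V(\gamma)-\langle\nabla V(\gamma),\beta\rangle\big)ds\Big)\le1 .
\end{equation*}
Also $R_t\ge U_t$, so $R_t\to1$ locally uniformly as $t\to0$. By \eqref{HJ}, in the variable $X$,
\begin{equation}\label{eqR}
\partial_tR=\tfrac12\Delta R-\langle\nabla S,\nabla R\rangle-\tfrac12D\,R .
\end{equation}

Following Elworthy and Truman \cite{ET}, we consider the diffusion
\begin{equation*}
d\mathsf X_s=dB_s-\nabla_XS_{t-s}(\mathsf X_s,Y)\,ds,\qquad \mathsf X_0=X,\quad 0\le s<t,
\end{equation*}
and we put $\Xi_s=\mathsf X_s-\gamma(s)$. The scalar product of $\Xi_s$ with its drift is at most $-|\Xi_s|^2/(t-s)$. So there is no explosion, and It\^o's formula gives, for $k\ge1$,
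\begin{equation*}
\frac{\E|\Xi_s|^{2k}}{(t-s)^{2k}}\le k(2k+d-2)\int_0^s\frac{\E|\Xi_u|^{2k-2}}{(t-u)^{2k}}\,du .
\end{equation*}
The bridge $\beta$ satisfies the same relation with equality. By induction $\E|\Xi_s|^{2k}\le\E|\beta_s|^{2k}$, and so
\begin{equation}\label{subg}
\E\exp\big(|\Xi_s|^2/4\delta(s)\big)\le2^{d/2}.
\end{equation}

By \eqref{eqR}, the process $R_{t-s}(\mathsf X_s,Y)\exp(-\frac12\int_0^sD_{t-u}(\mathsf X_u,Y)\,du)$ is a local martingale. It is bounded, hence it is a martingale. Letting $s\to t$, we obtain
\begin{equation*}
R_t(X,Y)=\E\exp\Big(-\frac12\int_0^tD_{t-s}(\mathsf X_s,Y)\,ds\Big).
\end{equation*}
Replacing $\mathsf X_s$ by $\gamma(s)$ in this formula gives $A_t$. By \eqref{Dlip} and \eqref{Riccati},
\begin{equation*}
-\frac{C\,|\Xi_s|}{\delta(s)}\le D_{t-s}(\mathsf X_s,Y)-D_{t-s}(\gamma(s),Y)\le\frac{C\,(e^{C|\Xi_s|}-1)}{\delta(s)} .
\end{equation*}
The measure $\delta(s)^{-1/2}ds$ has mass $2\sqrt{2t}$. Jensen's inequality for this measure, together with \eqref{subg}, gives
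\begin{equation*}
R_t/A_t\le\E\exp\Big(C\int_0^t\frac{|\Xi_s|}{\delta(s)}\,ds\Big)\le e^{C\sqrt t}.
\end{equation*}
By \eqref{subg} we also have $\E(e^{C|\Xi_s|}-1)\lesssim\delta(s)^{1/2}$. Jensen's inequality for $\E$ then gives $R_t/A_t\ge e^{-C\sqrt t}$.
\end{proof}

To evaluate $A_t$ we need an algebraic fact. For $I\subset\{1,\dots,d\}$, let $\Sigma_I^+$ be the set of positive roots with support in $I$. Define $c_i^I>0$ for $i\in I$ by
\begin{equation*}
\sum_{i\in I}c_i^I\,\alpha_i=2\rv_I=\sum_{\alpha\in\Sigma_I^+}\alpha^\vee ,
\end{equation*}
and put $c_i^I=0$ for $i\notin I$. The functions $q_i=c_i^I/s^2$ describe the self-similar solutions known from the Painlev\'e analysis of the Toda lattice \cite{Flaschka}. The following consequence of Kostant's theory of the principal $\mathfrak{sl}_2$ \cite{Kostant} is classical.

\begin{proposition}\label{trace}
Let $M_I=\sum_ic_i^I\,\alpha_i\otimes\alpha_i$ and let $\Theta_I$ be the positive semidefinite solution of $\Theta_I^2+\Theta_I=M_I$. Then $\tr\Theta_I=|\Sigma_I^+|$.
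\end{proposition}

\begin{proof}
Let $\g$ be the split semisimple Lie algebra with simple roots $\alpha_i$, $i\in I$. We identify its Cartan subalgebra with their span $\a_I$, and we choose root vectors with $[e_i,f_i]=\alpha_i$. Then $e=\sum(c_i^I)^{1/2}e_i$, $f=\sum(c_i^I)^{1/2}f_i$ and $2\rv_I$ form an $\mathfrak{sl}_2$-triple, and $[f,[e,\xi]]=M_I\xi$ for $\xi\in\a_I$.

The weights of this triple on $\g$ are even and the zero weight space is $\a_I$. So $\g$ is a sum of $|I|$ irreducible modules of dimensions $2k_j+1$, and $\sum k_j=|\Sigma_I^+|$. The eigenvalues of $M_I$ on $\a_I$ are the numbers $k_j(k_j+1)$, and $M_I=0$ on $\a_I^\perp$. The nonzero eigenvalues of $\Theta_I$ are therefore the $k_j$.
\end{proof}

Put $n_i=1/t+|\alpha_i(\gamma'(t/2))|$. For a positive root $\alpha$, let $\mu_\alpha$ and $\tilde\mu_\alpha$ be the \emph{minima} of $\mu_i$ and $\tilde\mu_i$ over $i\in\supp\alpha$. Let $n_\alpha$, $\ell_\alpha$ and $\tilde\ell_\alpha$ be the \emph{maxima} of $n_i$, $\ell_i$ and $\tilde\ell_i$ over the same set.

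\begin{proposition}\label{window}
For $t\le3$,
\begin{equation}\label{Aprod}
A_t(X,Y)\asymp\prod_{\alpha>0}\Big(1+\frac{\mu_\alpha}{n_\alpha}\Big)^{-1/2}\Big(1+\frac{\tilde\mu_\alpha}{n_\alpha}\Big)^{-1/2}.
\end{equation}
Moreover, $A_1(X,Y+Z)\lesssim e^{C|Z|}A_1(X,Y)$.
\end{proposition}

\begin{proof}
By Proposition \ref{apriori}(a), the right side of \eqref{Aprod} changes by a bounded factor if $\tau/2$ is replaced by $t/2$ in the definitions of $\mu_i$ and $\tilde\mu_i$. Both sides are then invariant under \eqref{scaling}, so we may take $t=1$. For $0<s\le1/2$, put
\begin{equation*}
Q_i(s)=s^2q_i(s),\qquad I(s)=\{i:\ 1/\mu_i\le s\le\varepsilon/n_i\},
\end{equation*}
where $\varepsilon\le1/2$ is a small constant chosen below. The set $I(s)$ is constant on each of at most $2d+1$ intervals. The plan is as follows.
\begin{itemize}
\item[(i)] $Q_i(s)\asymp1$ when $i\in I(s)$.
\item[(ii)] The integral of $Q_i\,ds/s$ over $\{s:i\notin I(s)\}$ is bounded.
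\item[(iii)] The path stays close to the self-similar solution attached to $I(s)$.
\item[(iv)] The Riccati equation then yields $A_1$.
\end{itemize}
Write $h_i=\alpha_i(\gamma)$. By Proposition \ref{apriori}(a), we have $Q_i\lesssim1$ and
\begin{equation}\label{hprime}
h_i'(s)=h_i'(1/2)+O(1/s),\qquad 0<s\le3/4 .
\end{equation}

(i) Let $i\in I(s)$. By \eqref{gron}, $f(s)\ge2c/s$ with $c$ independent of $\varepsilon$. As $q_i(1/2)\lesssim1$, we get $\int_s^{1/2}q_i\ge c/s$ if $\varepsilon$ is small. Also $\int_{Ls}^{1/2}q_i\le C/(Ls)$ whenever $Ls\le1/2$. Fix $L=\max(2,2C/c)$ and take $\varepsilon\le1/(2L)$. Then $\int_s^{Ls}q_i\ge c/(2s)$. By \eqref{hprime} and $sn_i\le1$, the function $q_i$ varies by a bounded factor on $[s,Ls]$. Hence $Q_i(s)\gtrsim1$.

(ii) The integral of $s\,q_i(s)\,ds$ over $s\le\min(1/\mu_i,1/2)$ is at most $1$. For a large constant $C_1$, the range $\varepsilon/n_i\le s\le C_1/n_i$ contributes $O(1)$. If $C_1/n_i\le s\le1/2$, then by \eqref{hprime} the function $h_i'$ has a constant sign on $[s/2,3s/2]$, and $|h_i'|\ge n_i/4$ there. Hence
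\begin{equation*}
q_i(s)\le e^{-n_is/8}\max\big(q_i(s/2),\,q_i(3s/2)\big)\lesssim s^{-2}e^{-n_is/8},
\end{equation*}
and this range also contributes $O(1)$.

(iii) We claim that
\begin{equation}\label{L1}
\int_0^{1/2}\big|Q_i(s)-c_i^{I(s)}\big|\,\frac{ds}s\lesssim1 .
\end{equation}
By (ii), it suffices to consider an interval on which $I(s)=I$, and $i\in I$. We use the variable $u=\log s$ and denote $d/du$ by a dot. Define $z(u)\in\a_I$ by $Q_i=c_i^Ie^{-\alpha_i(z)}$, $i\in I$. If $\Pi$ is the orthogonal projection onto $\a_I$, then $z-\Pi\gamma+2u\rv_I$ is constant. So \eqref{EL} gives
\begin{equation*}
\ddot z-\dot z=\sum_{i\in I}c_i^I\big(1-e^{-\alpha_i(z)}\big)\alpha_i-\sum_{j\notin I}Q_j\,\Pi\alpha_j .
\end{equation*}
By (i), $z$ is bounded. By \eqref{hprime}, so is $\dot z$, since $\alpha_i(\dot z)=sh_i'-2$. As $z$ is bounded, its scalar product with the first sum is at least $c|z|^2$. For $r=(|z|^2+\theta^2)^{1/2}$ with $0<\theta<1$, we have $\ddot r\ge\langle z,\ddot z\rangle/r$, and hence
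\begin{equation*}
\ddot r-\dot r\ge c\,|z|^2/r-C\sum_{j\notin I}Q_j .
\end{equation*}
We integrate over the interval and let $\theta\to0$. The boundary terms are bounded, and by (ii) so is the integral of the last sum. Thus $\int|z|\,du\lesssim1$, which proves \eqref{L1}.

(iv) Let $\Theta=sH(s)$ and $M=\sum Q_i\,\alpha_i\otimes\alpha_i$. By \eqref{Riccati}, we have $0\le\Theta\le C$ and $\dot\Theta=\Theta+\Theta^2-M$. On an interval where $I(s)=I$, the matrix $\Psi=\Theta-\Theta_I$ satisfies
\begin{equation*}
\dot\Psi=\Psi+\Theta\Psi+\Psi\Theta_I-(M-M_I).
\end{equation*}
Since $\Theta,\Theta_I\ge0$, the Hilbert--Schmidt norm satisfies $\frac d{du}|\Psi|\ge|\Psi|-|M-M_I|$ almost everywhere. As $\Psi$ is bounded, \eqref{L1} gives $\int|\Psi|\,du\lesssim1$. By Proposition \ref{trace},
\begin{align*}
\int_0^{1/2}\Big(\tr H-\frac d{1-s}\Big)ds&=\int_0^{1/2}|\Sigma^+_{I(s)}|\,\frac{ds}s+O(1)\\
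&=\sum_{\alpha>0}\log^+\frac{\varepsilon\mu_\alpha}{n_\alpha}+O(1),
\end{align*}
because $\alpha\in\Sigma^+_{I(s)}$ exactly when $1/\mu_\alpha\le s\le\varepsilon/n_\alpha$.

On $[1/2,1]$ we apply (i)--(iii) to the reversed path and put $\Theta=sH(1-s)$. Now $1\le\Theta\le C$ and $\dot\Theta=\Theta-\Theta^2+M$. The matrix $\Psi=\Theta-1-\Theta_I$ satisfies
\begin{equation*}
\dot\Psi=\Psi-\Theta\Psi-\Psi(1+\Theta_I)+(M-M_I),
\end{equation*}
so that $\frac d{du}|\Psi|\le-|\Psi|+|M-M_I|$. Again $\int|\Psi|\,du\lesssim1$, and
\begin{equation*}
\int_{1/2}^1\Big(\tr H-\frac d{1-s}\Big)ds=\sum_{\alpha>0}\log^+\frac{\varepsilon\tilde\mu_\alpha}{n_\alpha}+O(1).
\end{equation*}
This proves \eqref{Aprod}.

Finally, replace $Y$ by $Y+Z$. By Proposition \ref{apriori}(b), $\mu_i$ and $\tilde\mu_i$ change by a factor at most $e^{C|Z|}$. The two paths are within $|Z|$ of each other and have bounded accelerations on $[1/4,3/4]$, so $n_i$ changes by a factor at most $C(1+|Z|)$. The last assertion follows from \eqref{Aprod}.
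\end{proof}

\subsection{End points near the chamber}

For $X,\lambda\in\a^+$, let
\begin{equation*}
P(X,\lambda)=\sum_{w\in W}\epsilon(w)\,e^{\langle w\lambda-\lambda,X\rangle}.
\end{equation*}
This is the probability that $X+s\lambda+B_s$ stays in $\a^+$ for all $s\ge0$ \cite{BBO}. By the reflection principle \cite{Grabiner}, $P_t(X,Y)=P(X,Y/t)$ is the probability that the bridge in \eqref{FK} stays in $\a^+$. We extend these functions by $0$ outside the chamber.

For $A_n$, the next estimate is the theorem of Graczyk and Sawyer \cite{GS}, who conjectured it for all root systems. Root-by-root bounds for alternating sums are also studied in \cite{LZ}. Here the estimate is only a tool. We claim no priority for it, and we include a proof for completeness.

\begin{proposition}\label{hard}
For $X,\lambda\in\a^+$, we have $P(X,\lambda)\asymp\prod_{\alpha>0}\min(1,\alpha(X)\,\alpha(\lambda))$.
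\end{proposition}

\begin{proof}
We argue by induction on $d$, the case $d=0$ being trivial. By homogeneity we may take $|\lambda|=1$. Harish-Chandra's formula \cite{HC} reads
\begin{equation*}
\frac{P(X,\lambda)}{\pi(X)\,\pi(\lambda)}=c\int_Ke^{\langle\lambda,\Ad(k)X-X\rangle}\,dk,
\end{equation*}
where $K$ is a compact connected group with root system $\Sigma$. The logarithm of the right side is $2$-Lipschitz in $X$. Hence the ratio of the two sides of the proposition changes by a factor bounded in terms of $L$ when $X$ is replaced by $X+L\rv$. We may thus assume that all $\alpha_i(X)\ge L$, where $L\ge1$ is a constant to be chosen.

Choose $j$ with $\alpha_j(\lambda)\ge c$. The factors with $j\in\supp\alpha$ are $\asymp1$. Let $Z_s=X+s\lambda+B_s$, and let $P'(X)$ be the probability that $\alpha_i(Z_s)>0$ for all $s$ and all $i\ne j$. By the induction hypothesis, $P'(X)$ is comparable to the required product. Clearly $P\le P'$.

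Let $\sigma$ be the first time at which $\alpha_j(Z_s)=0$. As $\alpha(X)\ge1$ for all $\alpha>0$, the induction hypothesis gives $P'(Z_\sigma)\lesssim(1+\sigma+|B_\sigma|)^NP'(X)$. On $\{\sigma<\infty\}$ we have $|B_\sigma|\ge c(L+\sigma)$. So the variable $T=\sup_s(|B_s|-cs/2)$, which has moments of all orders, satisfies $T\ge|B_\sigma|/2\ge cL/2$ on this event. Therefore
\begin{equation*}
P'(X)-P(X,\lambda)\le\E[P'(Z_\sigma);\,\sigma<\infty]\le C\,\E[T^N;\,T\ge cL/2]\;P'(X),
\end{equation*}
with $c$ and $C$ independent of $L$. For $L$ large, the right side is at most $P'(X)/2$.
\end{proof}

For $X\in\a$, define $X^\sharp\in\a^+$ by $\alpha_i(X^\sharp)=1+\alpha_i(X)^+$, and put
\begin{equation*}
G_t(X,Y)=\prod_{\alpha>0}\min\big(1,\ \alpha(X^\sharp)\,\alpha(Y^\sharp)/t\big).
\end{equation*}

\begin{proposition}\label{soft}
Let $t\ge1$. Then $U_t(X,Y)\lesssim G_t(X,Y)$ for all $X,Y\in\a$. If $\alpha_i(X),\alpha_i(Y)\ge-L$ for all $i$, where $L\ge0$, then $U_t(X,Y)\ge c_L\,G_t(X,Y)$, with $c_L>0$ depending only on $L$ and $\Sigma$.
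\end{proposition}

\begin{proof}
\emph{Lower bound.} We translate $X$ and $Y$ by $(L+1)\rv$, at the price of multiplying $V$ by $e^{L+1}$. Then all $\alpha_i(X),\alpha_i(Y)\ge1$. Let $\mathcal E$ be the event that $b$ stays in $\a^+$. By Proposition \ref{hard}, Jensen's inequality and time reversal, it is enough to prove that
\begin{equation}\label{occ}
\int_0^{t/2}\E\big[e^{-\alpha_i(b_s)}\,\big|\,\mathcal E\big]\,ds\lesssim1 .
\end{equation}
For $s\le t/2$, the law of $b_s$ is Gaussian, with mean $Z_0=(1-s/t)X+(s/t)Y$ and variance between $s/2$ and $s$. Conditioning on $\mathcal E$ multiplies its density at $Z\in\a^+$ by
\begin{equation*}
\frac{P_s(X,Z)\,P_{t-s}(Z,Y)}{P_t(X,Y)}\asymp\prod_{\alpha>0}r_\alpha,\qquad
r_\alpha=\frac{\min(1,xz/s)\,\min(1,zy/t)}{\min(1,xy/t)},
\end{equation*}
where $x,y,z$ stand for $\alpha(X),\alpha(Y),\alpha(Z)$. If $xy\ge t$, then $r_\alpha\le1$. Otherwise $r_\alpha\le\min(z/x,\ zt/(sy),\ z^2/s)$. Since $z\le3\max(x,\,sy/t,\,C|Z-Z_0|)$, we have in both cases
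\begin{equation*}
r_\alpha\lesssim1+|Z-Z_0|^2/s .
\end{equation*}
For $\alpha\ne\alpha_i$ we absorb this bound in the Gaussian density. For $\alpha=\alpha_i$ we use instead $r_\alpha\le(1+z)\min(1,xz/s)$. After integration in the directions orthogonal to $\alpha_i$, the left side of \eqref{occ} is at most a constant times
\begin{equation*}
\int_0^\infty e^{-z}(1+z)\int_0^{t/2}\min(1,xz/s)\,s^{-1/2}\,e^{-c(z-\alpha_i(Z_0))^2/s}\,ds\,dz,
\end{equation*}
where $x=\alpha_i(X)$ and $\alpha_i(Z_0)\ge x/2$. If $z\le x/4$, the inner integral is at most $xz\int_0^\infty s^{-3/2}e^{-cx^2/16s}\,ds\lesssim z$. If $z\ge x/4$, it is at most $\int_0^\infty\min(1,4z^2/s)\,s^{-1/2}\,ds\lesssim z$. This proves \eqref{occ}.

\emph{Upper bound.} The function $U_t$ increases with each $\alpha_i(X)$ and each $\alpha_i(Y)$. So it suffices to show that $U_t(X,Y)\lesssim\prod_{\alpha>0}\min(1,\alpha(X)\alpha(Y)/t)$ when all $\alpha_i(X),\alpha_i(Y)\ge1$. If $\alpha_j(X)>t$ or $\alpha_j(Y)>t$, the factors with $j\in\supp\alpha$ equal $1$. In that case we delete the $j$-th term of $V$, which increases $U_t$, and we conclude by induction on $d$. We may therefore assume that all $\alpha_i(X)$ and $\alpha_i(Y)$ lie in $[1,t]$.

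Let $\mathcal E_k$ be the event that $b+k\rv$ stays in $\a^+$. By Proposition \ref{hard}, $\Pb(\mathcal E_k)\lesssim(1+k)^{2N}\Pb(\mathcal E_0)$, and $\Pb(\mathcal E_0)$ is comparable to the required product. It remains to prove that
\begin{equation}\label{layer}
\E\big[e^{-\int_0^tV(b_s)\,ds};\ \mathcal E_{k+1}\setminus\mathcal E_k\big]\lesssim e^{-k}\,\Pb(\mathcal E_{k+1}),\qquad k\ge0 .
\end{equation}
Let $\sigma$ be the first time at which $\alpha_i(b_s)=-k$ for some $i$. By time reversal, we need only consider the event $\{\sigma\le t/2\}$. Given the past at time $\sigma$, we have for $0\le s\le1/4$
\begin{equation*}
b_{\sigma+s}=b_\sigma+\theta_s(Y-b_\sigma)+\beta_s,\qquad\theta_s=\frac s{t-\sigma}\le\frac1{2t},
\end{equation*}
where $\beta$ is a bridge from $0$ to $0$ of duration $t-\sigma$. The variable $T=\sup_{s\le1/4}|\beta_s|$ has uniformly Gaussian tails. For the index $i$ attained at time $\sigma$, we have $\alpha_i(b_{\sigma+s})\le-k/2+1/2+CT$. Hence $\int_0^tV(b_s)\,ds\ge c\,e^{k/2-CT}$. For every $j$ we have $\alpha_j(b_\sigma)+k+1\ge1$, and so
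\begin{equation*}
\alpha_j(b_{\sigma+1/4})+k+1\lesssim(1+k+T)\,(\alpha_j(b_\sigma)+k+1).
\end{equation*}
By Proposition \ref{hard}, the conditional probability of $\mathcal E_{k+1}$ at time $\sigma+1/4$ is then at most $C(1+k+T)^N$ times its conditional probability at time $\sigma$. Finally,
\begin{equation*}
\E\big[(1+k+T)^N\exp(-c\,e^{k/2-CT})\big]\lesssim e^{-k},
\end{equation*}
as one sees by separating the cases $CT\le k/4$ and $CT>k/4$. This proves \eqref{layer}.
\end{proof}

\section{The general case}

\subsection{A factorization for large time}

The next proposition reduces the general case to the two cases already treated.

\begin{proposition}\label{factor}
Let $t\ge3$, $X_1=\gamma(1)$ and $Y_1=\gamma(t-1)$. Then
\begin{equation*}
p_t(X,Y)\asymp t^{-d/2}\,e^{-S_t(X,Y)}\;A_1(X,X_1)\;G_t(X_1,Y_1)\;A_1(Y,Y_1).
\end{equation*}
\end{proposition}

\begin{proof}
For ${\bf Z}=(Z,Z')\in\a\times\a$, write $X'=X_1+Z$, $Y'=Y_1+Z'$ and
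\begin{align*}
F({\bf Z})&=S_1(X,X')+\frac{|X'-Y'|^2}{2(t-2)}+S_1(Y,Y'),\\
\Omega({\bf Z})&=S_{t-2}(X',Y')-\frac{|X'-Y'|^2}{2(t-2)} .
\end{align*}
The semigroup property, the symmetry of $p_1$ and Proposition \ref{VV} give
\begin{equation}\label{glue}
p_t(X,Y)\asymp t^{-d/2}\int e^{-F({\bf Z})}\,A_1(X,X')\,U_{t-2}(X',Y')\,A_1(Y,Y')\,d{\bf Z}.
\end{equation}

By Proposition \ref{apriori}(a), all $\alpha_i(X_1),\alpha_i(Y_1)\ge-C$. Let $\gamma_0$ be the affine path from $X'$ to $Y'$ on $[0,t-2]$. Then $\Omega$ is the minimum of $\int(\frac12|\zeta'|^2+V(\gamma_0+\zeta))$ over the $\zeta$ vanishing at both ends. This shows that $\log\Omega$ is $C$-Lipschitz. The choice $\zeta(s)=2\rv\log(1+\min(s,t-2-s))$ gives $\Omega(0)\lesssim1$, and hence $|\nabla\Omega(0)|\lesssim1$.

The function $F+\Omega$ attains its minimum $S_t(X,Y)$ at ${\bf Z}=0$. Therefore $F(0)=S_t(X,Y)+O(1)$ and $|\nabla F(0)|\lesssim1$. As $\Hess F\ge1$, we get
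\begin{equation*}
F({\bf Z})\ge S_t(X,Y)-C-C|{\bf Z}|+|{\bf Z}|^2/2 .
\end{equation*}
Since $q_i\lesssim1$ on $[1/2,1]$ and on $[t-1,t-1/2]$, formula \eqref{second} and Proposition \ref{apriori}(b) show that $\Hess F\le C$ for $|{\bf Z}|\le1$. So $F\le S_t(X,Y)+C$ on this ball.

By Propositions \ref{window} and \ref{soft} and the definition of $G_t$, the product of the last three factors in \eqref{glue} is at most
\begin{equation*}
Ce^{C|{\bf Z}|}\,A_1(X,X_1)\,G_t(X_1,Y_1)\,A_1(Y,Y_1),
\end{equation*}
and it is comparable to this quantity for $|{\bf Z}|\le1$. Integrating over all ${\bf Z}$ gives the upper bound, and integrating over $|{\bf Z}|\le1$ gives the lower bound.
\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem \ref{heat}]
For $\alpha>0$, put
\begin{equation*}
F_\alpha=\Big(1+\frac{\tau\mu_\alpha}{1+\tau\tilde\ell_\alpha/t}\Big)^{-1/2},\qquad
G_\alpha=\min(1,\ell_\alpha\tilde\ell_\alpha/t),
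\end{equation*}
and define $\tilde F_\alpha$ by exchanging the two ends. We first show that, for all $t>0$,
\begin{equation}\label{three}
p_t(X,Y)\asymp t^{-d/2}\,e^{-S_t(X,Y)}\prod_{\alpha>0}F_\alpha\,G_\alpha\,\tilde F_\alpha .
\end{equation}

Let $t\le3$. If $\tau\mu_\alpha<1$, then $(1+\mu_\alpha/n_\alpha)^{-1/2}$ and $F_\alpha$ are both $\asymp1$. If $\tau\mu_\alpha\ge1$, they are comparable by Proposition \ref{height}(a), applied to each $i\in\supp\alpha$. The same holds at the other end, and $G_\alpha\asymp1$. So \eqref{three} follows from Propositions \ref{VV} and \ref{window}.

Let $t\ge3$. The minimizing path from $X$ to $X_1$ in time $1$ is the restriction of $\gamma$. Its initial impulses are the $\mu_i$, and its final impulses are bounded. Propositions \ref{window} and \ref{height}(a) give, as above, $A_1(X,X_1)\asymp\prod F_\alpha$. Likewise $A_1(Y,Y_1)\asymp\prod\tilde F_\alpha$. By Proposition \ref{height}(b), the factor of $G_t(X_1,Y_1)$ indexed by $\alpha$ is comparable to
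\begin{equation*}
\min\big(1,\ (\ell_\alpha+\tilde\ell_\alpha/t)(\tilde\ell_\alpha+\ell_\alpha/t)/t\big).
\end{equation*}
This is $\asymp G_\alpha$ if $\ell_\alpha,\tilde\ell_\alpha\le t$, and otherwise both quantities are $\asymp1$. So \eqref{three} follows from Proposition \ref{factor}.

It remains to check that $F_\alpha G_\alpha\tilde F_\alpha\asymp\min(1,xy/t)$, where $x=\alpha(\hat X)$ and $y=\alpha(\hat Y)$. We drop the index $\alpha$. Since $\alpha_i(\hat X)$ is a decreasing function of $\mu_i$, we have $x^2\asymp\min(1/\mu,\ell^2,t\ell)$. If $\tau\mu\ge1$, then $\ell\asymp1$ and $x^2\asymp1/\mu$. If $\tau\mu<1$, then $F\asymp1$ and $x^2\asymp\ell\min(\ell,t)$, because $1/\mu\gtrsim\tau\ell^2$. Up to symmetry there are three cases.
\begin{itemize}
\item If $\tau\mu\ge1$ and $\tau\tilde\mu\ge1$, then $G\asymp\tau/t$ and $FG\tilde F\asymp(\mu\tilde\mu)^{-1/2}/t\asymp xy/t$.
\item Let $\tau\mu\ge1>\tau\tilde\mu$. If $\tilde\ell\le t$, then $\tau\asymp1$ and $FG\tilde F\asymp\mu^{-1/2}\tilde\ell/t\asymp xy/t$. If $\tilde\ell\ge t$, then $G\asymp1$ and $F^2\asymp\min(1,\tilde\ell/(t\mu))\asymp\min(1,xy/t)^2$.
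\item Let $\tau\mu<1$ and $\tau\tilde\mu<1$. If $\ell,\tilde\ell\le t$, then $xy\asymp\ell\tilde\ell$. If, say, $\ell\ge t$, then $G\asymp1$ and $x^2y^2\gtrsim t\ell\tau\gtrsim t^2$.
\end{itemize}
Since $FG\tilde F\le1$, the claim holds in every case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{whit}]
Let $\gamma(s)=X+s\lambda+\zeta_\lambda(s)$. Put $\mu_i=\int_0^{1/2}q_i$ and $\alpha_i(\hat X)=\min(\mu_i^{-1/2},\log(2+1/\mu_i))$. We first prove \eqref{WHIT} with $\hat X$ in place of $X^*$.

Fix $X$ and $\lambda\in\a^+$. We apply Theorem \ref{heat} with $Y=X+t\lambda$ and let $t\to\infty$. Writing the bridge as $X+s\lambda+B_s-sB_t/t$, we see by dominated convergence that $U_t(X,Y)$ tends to the expectation in \eqref{defpsi}.

Next, $S_t(X,Y)-t|\lambda|^2/2$ differs by $\int_t^\infty V(X+s\lambda)\,ds\to0$ from the minimum of $J_\lambda$ over the $\zeta\in\mathcal H$ vanishing on $[t,\infty)$. Compactly supported paths are dense in $\mathcal H$, and $J_\lambda$ is continuous because $|\zeta(s)|\le\sqrt s\,\|\zeta\|$ and $\lambda\in\a^+$. Hence $S_t(X,Y)-t|\lambda|^2/2\to E_\lambda(X)$. By \eqref{strong}, the minimizers converge to $\zeta_\lambda$ in $\mathcal H$, so the initial impulses converge to the $\mu_i$. The minimizers vanish at $t$ and have bounded norms, so they stay bounded on $[t-1/2,t]$. Thus $\tilde\ell_i/t\to\alpha_i(\lambda)$, and $\alpha_i(\hat Y)/t\to\min(\alpha_i(\lambda),\alpha_i(\lambda)^{1/2})$. In the limit,
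\begin{equation*}
\psi_\lambda(X)\asymp e^{\langle\lambda,X\rangle-E_\lambda(X)}\prod_{\alpha>0}\Gamma(\langle\lambda,\alpha^\vee\rangle)\,
\min\Big(1,\frac{\alpha(\hat X)\,\alpha(\lambda)}{\sqrt{1+\alpha(\lambda)}}\Big),
\end{equation*}
which is \eqref{WHIT} with $\hat X$.

Now let $\lambda$ lie on a wall, and put $\lambda_k=\lambda+\rv/k$. The functionals $J_{\lambda_k}$ increase to $J_\lambda$. By \eqref{strong}, we have $\frac12\|\zeta_{\lambda_k}-\zeta_{\lambda_l}\|^2\le E_{\lambda_l}(X)-E_{\lambda_k}(X)$ for $l>k$. So $\zeta_{\lambda_k}$ converges in $\mathcal H$. By Fatou's lemma the limit is $\zeta_\lambda$, and $E_{\lambda_k}(X)\to E_\lambda(X)$. As $\psi_\lambda$ is continuous in $\lambda$, the estimate passes to the limit.

We finally show that $\alpha_i(\hat X)\asymp\alpha_i(X^*)$. By Proposition \ref{apriori}(a), $q_i(s)\lesssim s^{-2}$. Hence $\mu_i\le m_i\le\mu_i+C$, which settles the case $\mu_i\ge1$. The same bound shows that $\gamma'$ has a limit at infinity. This limit is $\lambda$ because $\zeta_\lambda\in\mathcal H$, and so $\alpha_i(\gamma'(s))\ge-C/s$. Comparing $q_i(s)$ with the values of $q_i$ on $[1/4,1/2]$, we get $q_i(s)\lesssim\min(s^C\mu_i,s^{-2})$ for $s\ge1/2$. For $\mu_i\le1$ this gives $m_i\lesssim\mu_i^{c}$, and therefore $\log(2+1/m_i)\asymp\log(2+1/\mu_i)$.
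\end{proof}

\section{Comparison with earlier estimates}

In rank one, with $|\alpha|^2=2$, $q=e^{-\alpha(X)}$ and $\nu=\alpha(\lambda)$, we have $\psi_\lambda(X)=2K_\nu(2\sqrt q)$. Here $m(m+\nu)=q$ and $E_\lambda(X)=2m-\nu\log(1+m/\nu)$. Theorem \ref{whit} then reduces to the classical bounds for $K_\nu$, including the leading order of its uniform expansion for large $\nu$ \cite{Olver}.

In higher rank, Bump and Huntley \cite{BH} found asymptotic expansions on $GL(3,\R)$ for fixed $\lambda$. Laplace's method, applied to the integrals of Givental and Rietsch \cite{Givental,Rietsch}, gives asymptotics along a fixed ray $X-2\rv\log k$ as $k\to\infty$; see also \cite{OC}. Along such a ray all the $m_i$ are of the same order. Theorem \ref{whit} allows the $2d$ quantities $m_i$ and $\alpha_i(\lambda)$ to have unrelated sizes. The rule that a root sees the smallest $m_i$ on its support has a tropical counterpart, for type $A$ and $\lambda=0$, in the ideal fillings of Judd \cite{Judd}.

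Borodin and Corwin \cite{BC} bound the Whittaker functions of type $A$ by a polynomial times a double exponential. Corollary \ref{temp} identifies the exact exponent and the exact prefactor. The papers \cite{BHM,BT,FT} deal with imaginary $\lambda$ and capture the cancellation that occurs when $|\lambda|$ is large. We do not address that oscillatory regime.

For general Schr\"odinger operators, the heat kernel bounds of Li and Yau \cite{LY} also involve the classical action, but with a loss in the exponent. There is no such loss in \eqref{HEAT}. If $V$ is replaced by an infinite wall around $\a^+$, the estimate of \cite{GS} has the form \eqref{HEAT} with $S_t=|X-Y|^2/2t$, $\hat X=X$ and $\hat Y=Y$.

\section{Additional formulas in the case $A_{n-1}$}

We close with a form of Theorem \ref{whit} for type $A$ that involves only a finite-dimensional minimization. Let $\a=\{X\in\R^n:\sum x_i=0\}$. For a triangular array $T=(T_{j,i})_{1\le i\le j\le n}$ whose row $n$ is $X$, put
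\begin{align*}
\mathcal F_\lambda(T)={}&\sum_{1\le i\le j<n}\big(e^{T_{j,i}-T_{j+1,i}}+e^{T_{j+1,i+1}-T_{j,i}}\big)\\
&-\sum_{j=1}^n\lambda_j\Big(\sum_{i\le j}T_{j,i}-\sum_{i<j}T_{j-1,i}\Big).
\end{align*}
Givental's formula states that $\psi_\lambda(X)=\int e^{-\mathcal F_\lambda(T)}\,dT$, the integral being over the first $n-1$ rows (see \cite{Givental}, and \cite{OC2} for this normalization).

\begin{proposition}\label{typeA}
For $\lambda\in\overline{\a^+}$ and $X\in\a$, with the convention $0\log0=0$,
\begin{align}
E_\lambda(X)&=\min_T\mathcal F_\lambda+\langle\lambda,X\rangle+\sum_{\alpha>0}\big(\alpha(\lambda)\log\alpha(\lambda)-\alpha(\lambda)\big),\label{crit}\\
\psi_\lambda(X)&\asymp e^{-\min_T\mathcal F_\lambda}\,\prod_{\alpha>0}\Big(\frac1{\alpha(X^*)}+\frac{\alpha(\lambda)}{\sqrt{1+\alpha(\lambda)}}\Big)^{-1}.\label{laplace}
\end{align}
\end{proposition}

\begin{proof}
Let $X_k=X-2\rv\log k$. Shifting $T_{j,i}$ by $-(j+1-2i)\log k$ gives $\psi_{k\lambda}(X_k)=\int e^{-k\mathcal F_\lambda(T)}\,dT$. So $k^{-1}\log\psi_{k\lambda}(X_k)\to-\min\mathcal F_\lambda$ as $k\to\infty$. On the other hand, \eqref{scaling} shows that $E_{k\lambda}(X_k)=kE_\lambda(X)$ and that the $m_i$ are multiplied by $k$. Computing the same limit from \eqref{WHIT} and Stirling's formula gives \eqref{crit}. Then \eqref{laplace} follows from \eqref{WHIT}, since $\Gamma(1+a)\asymp(a/e)^a\sqrt{1+a}$ for $a\ge0$.
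\end{proof}

\begin{remark}
Let $n=3$ and $\lambda=0$, and put $a=e^{-\alpha_1(X)/3}$ and $b=e^{-\alpha_2(X)/3}$. Formula \eqref{crit} gives
\begin{equation*}
E_0(X)=2(a+b)^{3/2},\qquad m_1=a\sqrt{a+b},\qquad m_2=b\sqrt{a+b},
\end{equation*}
so Corollary \ref{temp} is elementary on the whole plane. In the region $m_1,m_2\ge1$ it reads
\begin{equation*}
\psi_0(X)\asymp(ab)^{-1}\,(a+b)^{-1/4}\,e^{-2(a+b)^{3/2}},
\end{equation*}
in agreement with the leading term in \cite{BH}.
\end{remark}

\end{document}
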